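\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bO}{\mathbb O}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\sS}{\mathsf S}
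\newcommand{\sL}{\mathsf L}
\newcommand{\sK}{\mathsf K}
\newcommand{\ev}{{\bar0}}
\newcommand{\od}{{\bar1}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wch}{wch}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Spr}{Spr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\RE}{Re}

\begin{document}
\title[Irreducible characters for finite $W$-superalgebras]{Irreducible characters and dimension formulas for finite $W$-superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fg$ be a basic classical Lie superalgebra over $\C$, and $e\in\fg_\ev$ an arbitrary nilpotent element. We express the character of every simple module in the category $\cO$ of the finite $W$-superalgebra $U(\fg,e)$ through the characters of simple highest weight $\fg$-modules. In particular, this gives the dimension of every finite-dimensional simple $U(\fg,e)$-module. We also obtain a formula for composition multiplicities of Verma modules.

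No integrality or typicality is assumed, and $\dim\fg(-1)_\od$ may have either parity. For simple Lie algebras, the result extends Losev's character formula from integral central characters to all central characters.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

In \cite{ZS}, Zeng and Shu developed highest weight theory for finite $W$-superalgebras attached to minimal nilpotent elements. They related the composition factors of Verma modules to the ordinary category $\cO$, and asked for an extension of this relation to all even nilpotent elements. The purpose of this paper is to give that extension, and to deduce formulas for all irreducible characters and dimensions.

\subsection{}
The category $\cO$ of a finite $W$-algebra was introduced by Brundan--Goodwin--Kleshchev \cite{BGK}. It contains all finite-dimensional simple modules, and a basic problem is to find the characters of its simple objects. For Lie algebras this was done by Brundan--Kleshchev \cite{BK} in type $A$, and by Losev \cite{Lo2} when $e$ is principal in a Levi subalgebra. Losev \cite{Lo3} then treated all $e$ at integral central characters. Bezrukavnikov--Losev \cite{BL2} obtained dimension formulas in large positive characteristic, which bear on finite-dimensional modules with rational central character through reduction modulo $p$.

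\subsection{}
Less is known for superalgebras. The minimal case in \cite{ZS} rests on the work of Chen--Cheng \cite{CC} on standard Whittaker modules, which concerns elements that are principal in a Levi subalgebra. Xiao \cite{X2} gave an algorithm for finite-dimensional modules with integral central character when $\fg$ is of type I. In type $A$, Cheng--Wang \cite{CW} have recently given irreducible character formulas; see also Lu--Peng \cite{LP}. These results do not cover general nilpotent elements of orthosymplectic superalgebras, even for integral weights.

\subsection{}\label{setup}
Let $\fg$ be a basic classical Lie superalgebra (simple Lie algebras included) or a general linear Lie superalgebra. Fix an $\mathfrak{sl}(2)$-triple $(e,h,f)$ in $\fg_\ev$, and let $\fg=\bigoplus_i\fg(i)$ be the grading by $\ad h$. Let $\ft$ be a Cartan subalgebra of $\fg^e(0)_\ev$, and $\fl$ its centralizer in $\fg$. Then $\fl_\ev=\ft\oplus\fk$ with $\fk$ semisimple, and $e$ is distinguished in $\fk$. In particular $\fk(i)=0$ for odd $i$. Let $\bO\subset\fk$ be the orbit of $e$.

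Choose $\theta\in\ft$ with integer eigenvalues on $\fg$ and with centralizer $\fl$. It defines a decomposition $\fg=\fu_-\oplus\fl\oplus\fu$. The Lie algebra $\ft$ embeds in $U(\fg,e)$, and we normalize the embedding as in Proposition \ref{equiv}. Let $\cO(e)$ be the category of finitely generated $U(\fg,e)$-modules that are semisimple over $\ft$, have finite-dimensional weight spaces, and have $\RE\nu(\theta)$ bounded above on their weights $\nu$.

A finite-dimensional simple $U(\fl,e)$-module $V$ corresponds under Skryabin's equivalence to a simple $\fl$-module $\sS(V)$. Put $I(V)=\Ann_{U(\fl)}\sS(V)$. For an ideal $I$, let $Y(I)$ be the set of such $V$ with $I(V)=I$, up to isomorphism and parity switch.

Choose a Cartan subalgebra $\fa\ni h$ of $\fk$, and a positive system for $\ft\oplus\fa$ in $\fg$ containing the roots of $\fu$. Write $L(\lambda)$ and $L_\fl(\lambda)$ for the simple modules of highest weight $\lambda$ over $\fg$ and $\fl$, and put $\bar\lambda=\lambda|_\ft$. Let $W$ and $\rho$ be the Weyl group and the Weyl vector of $\fk$. Fix a $W$-invariant bilinear form $\langle\cdot,\cdot\rangle$ on $\fa^*$ that is positive definite on the real span of the roots. Let $\Psi$ be the set of positive roots of $\fk(0)$, let $\rho_0$ be their half sum, and put $m=|\Psi|$.

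\subsection{}
We now state the main results.

\subsubsection{}
Since $L(\lambda)$ has finite length over $\fg_\ev$, there is a finite expansion
\[
\ch L(\lambda)\prod_{\alpha>0\text{ even}}(1-z^{-\alpha})=\sum_{\nu\in\ft^*,\ \eta\in\fa^*}b_\lambda(\nu,\eta)\,z^{\nu+\eta-\rho}.
\]
For $\nu\in\ft^*$ define a polynomial on $\fa^*$ by $p_{\lambda,\nu}(\mu)=\sum_\eta b_\lambda(\nu,\eta)\langle\eta,\mu\rangle^m$.

\begin{theorem}\label{mainchar}
The following statements hold.
\begin{itemize}
\item[(1)] There is a bijection $V\mapsto L_e(V)$ from the finite-dimensional simple $U(\fl,e)$-modules to the simple objects of $\cO(e)$. The highest weight space of $L_e(V)$ has dimension $\dim V$.
\item[(2)] We have $I(V)=\Ann L_\fl(\lambda)$ for some $\lambda$. For any such $\lambda$, all $p_{\lambda,\nu}$ are scalar multiples of $p_{\lambda,\bar\lambda}\ne0$, and
\begin{equation}\label{formula}
\ch L_e(V)=\dim V\cdot\frac{\ch S(\fu_-^e)}{\ch\bigwedge(\fu_-)_\od}\,\sum_{\nu\in\ft^*}\frac{p_{\lambda,\nu}}{p_{\lambda,\bar\lambda}}\,z^\nu .
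\end{equation}
\end{itemize}
\end{theorem}

In \eqref{formula} all characters are taken with respect to $\ft$, and $S(\fu_-^e)$ is the supersymmetric algebra of $\fu_-\cap\fg^e$. The theorem is proved in \S\ref{proofchar}.

\subsubsection{}\label{data}
It remains to compute $\dim V$. Let $M_\fk(\eta)$ be the Verma module over $\fk$ of highest weight $\eta-\rho$, and $L_\fk(\eta)$ its simple quotient. If $N\in\cO(\fk)$ has class $\sum_\eta b_\eta[M_\fk(\eta)]$, put
\begin{equation}\label{defq}
q_N(\mu)=\frac{\sum_\eta b_\eta\langle\eta,\mu\rangle^m}{m!\,\prod_{\alpha\in\Psi}\langle\alpha,\rho_0\rangle}.
\end{equation}

Fix $I=I(V)=\Ann L_\fl(\lambda)$. Let $\Phi_\fk\subset\Phi_\fl\subset\fa^*$ be the sets of roots, and put $\Lambda=\lambda|_\fa+\rho+\Z\Phi_\fl$. Let $W_\Lambda\subset W$ be the integral Weyl group of $\Lambda$, and $\widehat W\supset W_\Lambda$ the stabilizer of $\Lambda$. Let $\cC(I)$ be the finite set of modules $L_\fl(\xi)$ with $\xi\in\lambda+\Z\Phi_\fl$ and annihilator $I$. It is a basis of a $\Q W_\Lambda$-module $C_I$: let $w$ act on characters by $[M_\fk(\eta)]\mapsto[M_\fk(w\eta)]$, expand in simple $\fl$-modules, and discard the terms outside $\cC(I)$.

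For each primitive ideal $P\supset I\cap U(\fk)$ of $U(\fk)$ with associated variety $\overline\bO$, choose a dominant $\mu_P\in\Lambda$ with the central character of $P$. Put $L_P=L_\fk(d_P\mu_P)$, where $d_P\in W_\Lambda$ is the Duflo involution of $P$ (see \S\ref{BG}). Let $\Spr$ be the top cohomology of the Springer fibre of $e\in\fk$, with $W$ acting trivially when $e$ is principal. Define
\[
\cE(I)=\sum_P\sum_{L\in\cC(I)}[L|_\fk:L_P]\,q_L(\mu_P),\qquad s(I)=\dim\Hom_{W_\Lambda}(C_I,\Spr).
\]
Finally, put $\kappa=\lfloor\frac12\dim(\fl_\od/\fl^e_\od)\rfloor$.

\begin{theorem}\label{maindim}
Let $n=|Y(I)|$, and let $\epsilon$ be $1$ or $2$ according as $V$ is of type $M$ or $Q$. Then
\begin{equation}\label{dimformula}
\dim V=2^{-\kappa}\sqrt{\epsilon\,\cE(I)/n}.
\end{equation}
The ratio $\epsilon/n$ is found as follows.
\begin{itemize}
\item[(1)] If $e$ is principal in $\fk$, then $n=1$.
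\item[(2)] If $\widehat W=W_\Lambda$, then $n=s(I)$. This covers all Lie algebras, and all weights that are integral for $\fk$.
\item[(3)] In the remaining cases, $2n/\epsilon$ is the unique integer $r$ of the form $2^a$ or $3\cdot2^a$ such that $s(I)\leqslant r\leqslant2s(I)$ and $2\cE(I)/r$ is a square.
\end{itemize}
In \textup{(1)} and \textup{(2)}, $\epsilon$ is determined by the integrality of \eqref{dimformula}.
\end{theorem}

This theorem is proved in \S\ref{proofdim}.

\subsubsection{}
Let $M_e(V)$ be the Verma module in $\cO(e)$ with simple quotient $L_e(V)$. Put $\Delta(\lambda)=U(\fg)\otimes_{U(\fl\oplus\fu)}L_\fl(\lambda)$.

\begin{theorem}\label{mainverma}
Every object of $\cO(e)$ has finite length. If $I(V)=\Ann L_\fl(\lambda)$, then for every ideal $I'$ with $Y(I')\neq\emptyset$,
\[
\sum_{V'\in Y(I')}[M_e(V):L_e(V')]\,\frac{\dim V'}{\dim V}=\sum_{\xi:\ \Ann L_\fl(\xi)=I'}[\Delta(\lambda):L(\xi)]\,\frac{p_{\xi,\bar\xi}}{p_{\lambda,\bar\lambda}}.
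\]
\end{theorem}

This theorem is proved in \S\ref{proofverma}.

\subsection{}
The only input from super representation theory in these formulas is the set of characters $\ch L(\lambda)$; see Remark \ref{effective}. They are known for Lie algebras by Kazhdan--Lusztig theory, for general linear superalgebras by \cite{CLW,CMW}, and for integer and half-integer weights of orthosymplectic superalgebras by \cite{BW,Bao}. Wherever they are not known, our theorems are a reduction to the case $e=0$. Note also that Theorem \ref{mainverma} gives multiplicities summed over $Y(I')$. This suffices for characters, since the modules $L_e(V')$ with $V'\in Y(I')$ all have the same character.

We pass from highest weight modules to Whittaker modules through Harish-Chandra bimodules over $\fk$. This idea goes back to Mili\v ci\'c--Soergel \cite{MiS}; compare \cite{MaS} and the generalized Soergel functor of \cite{Lo3}. Our functor depends on a dominant weight $\mu$, which can be chosen in any coset of the weight lattice. It is exact, and we compute the dimensions of its values exactly by a heat kernel estimate. Up to scalars, the $q_N$ are the polynomials of Joseph \cite{Jo}, and the use of asymptotics is in the spirit of \cite{BV}. A reciprocity law and the Springer-theoretic results of \cite{LO,BL1} then give $\dim V$.

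\subsection{}
Section \ref{prelim} collects the facts on bimodules that we need. In \S\ref{catO} we compare $\cO(e)$ with generalized Whittaker modules, and \S\ref{multsec} contains the multiplicity formula for bimodules. Theorems \ref{mainchar} and \ref{mainverma} are proved in \S\ref{charsec}. Theorem \ref{maindim} and two examples are in \S\ref{dimsec}.

\subsection{}
The ground field is $\C$. Modules over superalgebras are $\Z_2$-graded unless stated otherwise, while characters, dimensions and multiplicities ignore parity. A simple module is of type $Q$ if it has an odd automorphism, and of type $M$ otherwise. A weight $\mu\in\fa^*$ is dominant if $\mu(\alpha^\vee)\notin\Z_{<0}$ for all positive roots $\alpha$ of $\fk$. We write $U=U(\fk)$ and $\cW_\fk=U(\fk,e)$. Let $K$ be the simply connected group with Lie algebra $\fk$, and $\Gamma\subset K$ the centralizer of $(e,h,f)$, a finite group. Put $d=\frac12\dim\bO=\frac12|\Phi_\fk|-m$.

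\section{Whittaker modules and Harish-Chandra bimodules}\label{prelim}

\subsection{Finite $W$-superalgebras}
Let $\chi=(e,\cdot)$ for the invariant form on $\fg$. Choose a maximal isotropic subspace $\fl(-1)'$ of the odd space $\fl(-1)$ for the form $\chi([\cdot,\cdot])$, and put
\[
\fm=\bigoplus_{i\leqslant-2}\fg(i)\oplus\fu(-1)\oplus\fl(-1)'.
\]
For a subalgebra $\fn$ on which $\chi$ is a character, write $\fn_\chi=\{x-\chi(x)\mid x\in\fn\}$. Let $Q_\chi=U(\fg)/U(\fg)\fm_\chi$ and $\cW=U(\fg,e)=(\End_\fg Q_\chi)^{\rm op}$. A $\fg$-module is Whittaker if $\fm_\chi$ acts on it locally nilpotently. Skryabin's theorem \cite[Theorem 2.17]{ZS0} says that $\Hom_\fg(Q_\chi,-)$ is an equivalence from Whittaker modules to $\cW$-modules. It also applies to $\fl$, which is the direct sum of a reductive Lie algebra and at most one basic classical Lie superalgebra.

Put $\widetilde Q=U(\fg)/U(\fg)(\fm_\ev)_\chi$ and $\widetilde\cW=(\End_\fg\widetilde Q)^{\rm op}$. The following is a version of the Clifford factorization in \cite{SX,X2}.

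\begin{lemma}\label{morita}
We have $\widetilde Q\cong Q_\chi\otimes\bigwedge\fm_\od$ as $\fg$-modules, compatibly with $\ad\ft$. Hence $\cW$ and $\widetilde\cW$ are Morita equivalent, and a $\cW$-module $M$ corresponds to $\bigwedge\fm_\od^*\otimes M$.
\end{lemma}

\begin{proof}
The $\fm$-module $U(\fm)\otimes_{U(\fm_\ev)}\C_\chi$ has a flag, stable under $\ad\ft$, with all quotients $\C_\chi$. Inducing it gives a filtration of $\widetilde Q$ by copies of $Q_\chi$, shifted by the weights and parities of $\bigwedge\fm_\od$. By Skryabin's theorem $Q_\chi$ is projective among Whittaker modules, so the filtration splits. Taking weight components of the lifted generators makes the splitting compatible with $\ad\ft$.
\end{proof}

From now on $\Wh(N)$ denotes the subspace of a $\fk$-module $N$ killed by $(\fm\cap\fk)_\chi$. On Whittaker $\fk$-modules this functor is exact, and $\dim\Wh(E\otimes N)=\dim E\cdot\dim\Wh(N)$ for finite-dimensional $E$. For a $U(\fl,e)$-module $V$ put $\widetilde V=\Wh\sS(V)$. Lemma \ref{morita} for $\fl$ gives
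\begin{equation}\label{tilde}
\dim\widetilde V=2^\kappa\dim V.
\end{equation}

\subsection{Restriction of bimodules}
A Harish-Chandra bimodule over a reductive Lie algebra is a finitely generated bimodule whose adjoint action is locally finite and semisimple. We use the following results of Losev and Ginzburg; see \cite[\S\S1.2, 1.3, 3.3--3.5]{Lo1} and \cite{Gi}.

\begin{itemize}
\item[(L1)] The functor $X\mapsto X_\dagger=\Wh(X/X(\fm\cap\fk)_\chi)$ is an exact tensor functor from Harish-Chandra $U$-bimodules to $\Gamma$-equivariant $\cW_\fk$-bimodules. A good filtration on $X$ induces a filtration on $X_\dagger$ that is bounded below, and $\operatorname{gr}X_\dagger$ is the restriction of $\operatorname{gr}X$ to the Slodowy slice.
\item[(L2)] If $X$ has associated variety in $\overline\bO$, then $\dim X_\dagger$ is the multiplicity of $X$ along $\bO$. Moreover, every $\Gamma$-stable sub-bimodule of $X_\dagger$ is $Z_\dagger$ for a sub-bimodule $Z\subset X$.
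\item[(L3)] The map $P\mapsto P_\dagger$ is a bijection from the primitive ideals with variety $\overline\bO$ to the maximal $\Gamma$-stable ideals of finite codimension in $\cW_\fk$. These $P$ are the annihilators of the simple Whittaker modules $N$ with $\dim\Wh(N)<\infty$.
\end{itemize}
The analogous functor for $\fg_\ev$ sends the algebra $U(\fg)$ to $\widetilde\cW$.

\subsection{The Bernstein--Gelfand functor}\label{BG}
For dominant $\mu$ and $N\in\cO(\fk)$, let $\cL_\mu(N)$ be the bimodule of $\fk$-finite maps $M_\fk(\mu)\to N$. We recall some facts from \cite{BG} and \cite[Kapitel 6, 7]{Ja}.

The functor $\cL_\mu$ is exact and commutes with tensoring by finite-dimensional modules. Its values are Harish-Chandra bimodules with right central character that of $M_\fk(\mu)$. For every such bimodule $X$, the adjunction map $X\to\cL_\mu(X\otimes_UM_\fk(\mu))$ is bijective. The socle $X_P$ of a primitive quotient $U/P$ is simple, the quotient by it has smaller variety, and $X_P=\cL_{\mu_P}(L_P)$. The last equality may be taken as the definition of $L_P$.

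Suppose that $\mu$ is also regular. Then $\cL_\mu$ is an equivalence on the modules with weights congruent to $\mu$ modulo the weight lattice. Projective functors act on bimodules from the right. On the Grothendieck group, those preserving the central character of $M_\fk(\mu)$ span the same operators as the maps $[M_\fk(\eta)]\mapsto[M_\fk(w\eta)]$ with $w\mu-\mu$ integral. The wall-crossing functor for a simple integral reflection $\sigma$ acts by $1+\sigma$.

Fix a character of the central subalgebra $\ft\subset\fl$, and let $R$ be the corresponding quotient of $U(\fl)$. It is a Harish-Chandra $U$-bimodule. In the rest of this section modules need not be graded. The simple $R$-modules lying in $\cO(\fk)$ are still the $L_\fl(\xi)$, since they have highest weight vectors. Both $\cL_\mu$ and its left adjoint respect left actions of $R$.

\begin{lemma}\label{simples}
The functor $\cL_\mu$ gives a bijection from the simple $R$-modules in $\cO(\fk)$ that it does not kill to the simple Harish-Chandra $(R,U)$-bimodules with right central character that of $M_\fk(\mu)$. It preserves annihilators in $R$.
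\end{lemma}

\begin{proof}
Let $L$ be simple and $0\ne X\subset\cL_\mu(L)$. The adjoint map $X\otimes_UM_\fk(\mu)\to L$ is onto. Applying $\cL_\mu$ gives $X=\cL_\mu(L)$, and the two annihilators agree. Conversely, for simple $X$ take a simple quotient $L$ of $X\otimes_UM_\fk(\mu)$; then $X\cong\cL_\mu(L)$. Two non-isomorphic choices of $L$ would give a surjection $X\to X\oplus X$.
\end{proof}

\subsection{Admissible ideals}
Call an ideal $I\subset R$ \emph{admissible} if it is the annihilator of some $L_\fl(\lambda)$ and $I\cap U$ has variety $\overline\bO$. Part (1) of the next lemma is essentially Musson's theorem \cite{Mu}, and (3) is essentially in \cite{X1}.

\begin{lemma}\label{structure}
\begin{itemize}
\item[(1)] Every $I(V)$ is admissible.
\end{itemize}
Now let $I$ be admissible and $A=R/I$.
\begin{itemize}
\item[(2)] A Harish-Chandra $(A,U)$-bimodule $X$ is faithful over $A$ if and only if $X_\dagger\ne0$.
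\item[(3)] The algebra $A_\dagger$ is finite-dimensional and semisimple, and $\Gamma$ permutes its simple factors transitively. Its simple graded modules are the $\widetilde V$ with $V\in Y(I)$.
\item[(4)] The functor $X\mapsto X_\dagger$ sends the faithful simple Harish-Chandra $(A,U)$-bimodules to pairwise non-isomorphic simple $\Gamma$-equivariant $(A_\dagger,\cW_\fk)$-bimodules.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The $\fk$-module $\sS(V)$ has finite length. By (L3), $I(V)\cap U$ has variety $\overline\bO$ and meets the centre of $U$ in finite codimension. So $A=R/I(V)$ has finite length as a $U$-bimodule. By Lemma \ref{simples}, the left annihilator of a simple $(R,U)$-sub-bimodule of $A$ is a graded ideal $I'=\Ann L_\fl(\lambda)$. The right annihilator of $I'$ in $A$ is a nonzero graded ideal. Since $A$ is graded prime, $I'=I(V)$.

(2) The algebra $A$ is prime Noetherian of Gelfand--Kirillov dimension $2d$, and its proper quotients have smaller dimension. If $X$ is faithful, then $A$ embeds in a finite power of $X$, because $X$ is finitely generated on the right. Now use (L2).

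(3) By (L2), a nonzero $\Gamma$-stable ideal of $A_\dagger$ is $Z_\dagger$ for some $Z\ne0$. By (L1) it equals $(AZA)_\dagger$, which is $A_\dagger$ by (2). This gives the first assertion. By exactness, $I_\dagger$ kills $\widetilde V$ if and only if $I\subset I(V)$. By (2), this inclusion forces equality.

(4) As in (3), every subobject of $X_\dagger$ is $(AZ)_\dagger$ for some $Z\subset X$. This proves simplicity. If $X_\dagger\cong X'_\dagger$, the graph of an isomorphism lifts to a subobject of $X\oplus X'$ other than $0$, $X$, $X'$ and $X\oplus X'$. Hence $X\cong X'$.
\end{proof}

\section{The category $\cO(e)$ and generalized Whittaker modules}\label{catO}

\subsection{}
Let $\cG$ be the category of $\fg$-modules $M$ that are semisimple over $\ft$ and Whittaker over $\fk$, such that $\bigoplus_{\RE\nu(\theta)\geqslant a}\Wh(M_\nu)$ is finite-dimensional for every real $a$. Put
\[
\wch M=\sum_\nu\dim\Wh(M_\nu)\,z^\nu.
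\]
Let $N$ be an $\fl$-module on which $\ft$ acts by a character. Put $\Delta(N)=U(\fg)\otimes_{U(\fl\oplus\fu)}N$, and let $\sL(N)$ be its quotient by the largest submodule meeting $N$ trivially. The simple objects of $\cG$ are the modules $\sL(\sS(V))$.

The next result lifts Losev's equivalence \cite{Lo2} from $\fg_\ev$ to $\fg$. Lifts of this kind are discussed in \cite{Lo3,X2}. We give the argument because we need its effect on characters.

\begin{prop}\label{equiv}
There is an exact fully faithful functor $\cK$ from $\cG$ to $\cW$-modules. Its image is closed under submodules and contains all simple objects of $\cO(e)$. After adding a suitable linear form to the embedding $\ft\subset\cW$, we have for all $M\in\cG$
\begin{equation}\label{chK}
\ch\cK(M)=2^{-\kappa}\,\frac{\ch S(\fu_-^e)}{\ch S(\fu_-)}\,\wch M.
\end{equation}
\end{prop}

\begin{proof}
(1) Let $\cW'=U(\fg_\ev,e)$, and let $\mathbb A$ be the Weyl algebra of the symplectic space $[\fg_\ev,f]$. Let $B'\subset B$ be either of the pairs
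\[
U(\fg_\ev)\subset U(\fg),\qquad \mathbb A\otimes\cW'\subset\mathbb A\otimes\widetilde\cW.
\]
Form the Rees algebras $B'_\hbar\subset B_\hbar$ for the Kazhdan filtrations. Complete them with respect to the maximal ideal $\mathfrak M\subset B'_\hbar$ of the base point. Losev's decomposition theorem \cite[\S2.3]{Lo1} identifies the two completions $\widehat B'$. It respects $\hbar$, the Kazhdan grading and the quantum moment maps for $\ft$. By the construction of $\dagger$ in \cite[\S3.3]{Lo1}, the completion of $U(\fg)_\hbar$ is the completed tensor product of $\widehat{\mathbb A}$ with its centralizer, and this centralizer is the completion of $\widetilde\cW_\hbar$. So the two algebras $\widehat B$ are identified as well.

Regrade everything by the Kazhdan degree minus $c\ad\theta$, for a large integer $c$. Call a $B$-module \emph{smooth} if for every vector $v$ and degree $j$ we have $(B_\hbar\mathfrak M^k)_jv=0$ for large $k$, where $\hbar$ acts by $1$. The action on a smooth module extends uniquely by continuity to $\bigoplus_j\widehat B_j$. Hence the two choices of $B$ have the same smooth modules. Since $B_\hbar$ has finitely many homogeneous generators as a right $B'_\hbar$-module, smoothness can be tested over $B'$.

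(2) The ideal $\mathfrak M^k$ is spanned by ordered monomials of length at least $k$ in $\hbar$ and the PBW generators. Place the generators of nonpositive degree on the right. A long monomial of fixed degree contains many of them. Thus a module is smooth if and only if each vector is killed by all long products of such generators.

For $U(\fg_\ev)$ these generators span $\fn_\chi$, where $\fn=(\fm\cap\fk)\oplus\fu_\ev$. So all objects of $\cG$ are smooth. For $\mathbb A\otimes\cW'$ they are the generators of $\cW'$ of positive $\theta$-weight, together with a basis of a Lagrangian subspace of $[\fg_\ev,f]$; here we use $\fk(-1)=0$. Let $F$ be the corresponding Fock module over $\mathbb A$. By Kashiwara's lemma every smooth module has the form
\begin{equation}\label{fock}
M=F\otimes\widetilde\cK(M).
\end{equation}
The functor $\widetilde\cK$ is an equivalence onto the $\widetilde\cW$-modules in which each vector is killed by all elements of $\cW'$ of large $\theta$-weight. Define $\cK$ by composing it with the Morita equivalence of Lemma \ref{morita}.

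(3) On restriction to $\fg_\ev$, the functor $\widetilde\cK$ is Losev's equivalence \cite[Theorem 4.1]{Lo2}. Up to one fixed shift of $\ft$-weights, it has the following properties. First, \eqref{fock} respects $\ft$, and $F$ has vacuum of weight $0$ and no positive $\theta$-weights. Second, the subspace of $M$ killed by $\fn_\chi$ is identified with the subspace of $\widetilde\cK(M)$ killed by the elements of $\cW'$ of positive $\theta$-weight. Third, $\Delta_\ev(N)=U(\fg_\ev)\otimes_{U(\fl_\ev\oplus\fu_\ev)}N$ goes to the Verma module over $\cW'$ induced from $\Wh(N)$.

Suppose that $\cK(M)$ is a simple object of $\cO(e)$. By the first property, $M$ is a simple module that is semisimple over $\ft$, with weights bounded above. So $M=\sL(N)$ for a simple Whittaker $\fl$-module $N$. By the second property $\dim\Wh(N)<\infty$, and hence $M\in\cG$.

(4) We claim that
\begin{equation}\label{cheven}
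\ch\widetilde\cK(M)=\frac{\ch S((\fu_-^e)_\ev)}{\ch S((\fu_-)_\ev)}\,\wch M
\end{equation}
for all $M$ in the analogue of $\cG$ for $\fg_\ev$. For $M=\Delta_\ev(N)$ this follows from the third property and the PBW basis of Verma modules \cite[Theorem 4.5]{BGK}. In general, let $N$ be the sum of the weight spaces of $M$ on which $\RE\theta$ is maximal. This maximum is smaller for the kernel and the cokernel of $\Delta_\ev(N)\to M$. After finitely many repetitions it falls below any given $a$. The remaining modules then contribute nothing to either side in weights with $\RE\nu(\theta)\geqslant a$. Additivity proves \eqref{cheven}.

Finally, the zero weight space of $\fm_\od$ has dimension $\kappa$. The other weight spaces form $\fu(\leqslant-1)_\od\oplus\fu_-(\leqslant-2)_\od$. By $\mathfrak{sl}(2)$-theory their weights are, up to signs, those of $(\fu_-/\fu_-^e)_\od$. Dividing \eqref{cheven} by $\ch\bigwedge\fm_\od^*$ therefore gives \eqref{chK}, up to a fixed shift.
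\end{proof}

\subsection{}\label{verma}
Define $M_e(V)=\cK(\Delta(\sS(V)))$ and $L_e(V)=\cK(\sL(\sS(V)))$. Proposition \ref{equiv} and \eqref{tilde} prove Theorem \ref{mainchar}(1). If $\ft$ acts on $V$ by $\nu$, they also give
\[
\ch M_e(V)=\dim V\cdot z^\nu\ch S(\fu_-^e).
\]
The unique maximal submodule of $M_e(V)$ meets the top weight space $T$ trivially, so $T$ generates $M_e(V)$. Let $\cW_{\geqslant0}$ be the sum of the nonnegative eigenspaces of $\ad\theta$. By the PBW theorem \cite{ZS0}, the character of $\cW\otimes_{\cW_{\geqslant0}}T$ is at most $\ch M_e(V)$. Hence $M_e(V)\cong\cW\otimes_{\cW_{\geqslant0}}T$ is the Verma module in the usual sense.

\section{A multiplicity formula for Harish-Chandra bimodules}\label{multsec}

\begin{prop}\label{mult}
Let $\mu$ be dominant. Let $N\in\cO(\fk)$ have weights congruent to $\mu$ modulo the weight lattice, and let $\Ann_UN$ have variety in $\overline\bO$. Then
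\[
\dim\cL_\mu(N)_\dagger=q_N(\mu).
\]
\end{prop}

Both sides are additive, so we assume that $N$ is simple, with class $\sum b_\eta[M_\fk(\eta)]$. We also assume $\fk\ne0$, since the case $\fk=0$ is trivial.

\subsection{}
We begin with two vanishing statements.

\begin{lemma}\label{moments}
\begin{itemize}
\item[(1)] $\sum b_\eta\, g(\eta)=0$ for every polynomial $g$ of degree less than $m$.
\item[(2)] $\sum b_\eta\, g(\eta-\mu)=0$ for every $W$-invariant polynomial $g$ of degree less than $2m$.
\end{itemize}
\end{lemma}

\begin{proof}
The Gelfand--Kirillov dimension of $N$ is half that of $U/\Ann N$, so it is at most $d$. The order of vanishing of $\sum b_\eta\exp(\eta)$ at $0\in\fa$ is $\frac12|\Phi_\fk|$ minus this dimension; see \cite{Jo} and \cite[Kapitel 9, 10]{Ja}. This proves (1).

Write $N=L_\fk(y\zeta)$ with $\zeta$ dominant and $y$ in the integral Weyl group. By the translation principle we can choose $y$ and integers $a_x$ with the following property. For $\zeta'=\zeta$, and for all regular dominant $\zeta'$ congruent to $\zeta$ modulo the weight lattice, $\sum_xa_x[M_\fk(x\zeta')]$ is the class of $L_\fk(y\zeta')$, and this module has the same Gelfand--Kirillov dimension as $N$. These $\zeta'$ are Zariski dense. So by (1) the operator $g\mapsto\sum a_x\,g\circ x$ vanishes on polynomials of degree less than $m$. The same holds for its adjoint with respect to an invariant inner product, which is $g\mapsto\sum a_x\,g\circ x^{-1}$.

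For $g$ as in (2), split $g(\zeta-\mu)$ into components $g_{ij}(\zeta,\mu)$ of bidegree $(i,j)$. Then
\[
\sum_xa_x\,g_{ij}(x\zeta,\mu)=\sum_xa_x\,g_{ij}(\zeta,x^{-1}\mu).
\]
The left side vanishes if $i<m$, and the right side if $j<m$. Since $i+j<2m$, this proves (2).
\end{proof}

\subsection{}
Let $c_E$ be the Casimir eigenvalue of a simple $K$-module $E$ for the form $\langle\cdot,\cdot\rangle$. For a rational $K$-module $X$ with finite multiplicities put
\[
\Theta_X(t)=\sum_E[X:E]\dim E\cdot\exp(-tc_E).
\]

\begin{lemma}\label{heat}
Suppose that $[X:E]=\sum_\gamma n_\gamma\dim E_\gamma$ for all $E$, where $\gamma$ runs over finitely many integral weights. Suppose also that $\sum n_\gamma g(\gamma)=0$ for all $W$-invariant $g$ of degree less than $2m$. Then
\[
\lim_{t\to0^+}t^d\,\Theta_X(t)=C\sum_\gamma n_\gamma\langle\gamma,\gamma\rangle^m,
\]
where $C\ne0$ does not depend on $X$.
\end{lemma}

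\begin{proof}
The function $k_t=\sum_E\dim E\cdot\exp(-tc_E)\ch E$ is the heat kernel of the compact form of $K$. We have $\Theta_X(t)=\int k_t\,\overline{\varphi}$, where the integral is over the compact maximal torus and $\varphi$ is the $W$-average of $\sum n_\gamma z^\gamma$. By hypothesis $\varphi$ vanishes to order $2m$ at the identity.

Write a point of the torus as $\exp(\sqrt t\,y)$, with $\sqrt t\,y$ of minimal length. As $t\to0$, the function $t^{\dim K/2}k_t(\exp\sqrt t\,y)$ tends to a positive multiple of $\exp(-|y|^2/4)$, and it has a uniform Gaussian upper bound. These are the standard short time estimates on a closed manifold. Since $\frac12(\dim K-\dim\fa)-m=d$, dominated convergence shows that $t^d\Theta_X(t)$ tends to a fixed nonzero multiple of
\[
\int\sum_\gamma n_\gamma\,\gamma(y)^{2m}\exp(-|y|^2/4)\,dy.
\]
By rotation invariance, this is a fixed nonzero multiple of $\sum n_\gamma\langle\gamma,\gamma\rangle^m$.
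\end{proof}

\subsection{}
\noindent\textbf{The proof of Proposition \ref{mult}.}
(1) Let $X=\cL_\mu(N)$. The module $E\otimes M_\fk(\mu)$ is projective. Testing on dual Verma modules gives
\[
[X:E]=\dim\Hom_\fk(E\otimes M_\fk(\mu),N)=\sum_\eta b_\eta\dim E_{\eta-\mu}.
\]
Lemma \ref{heat} applies by Lemma \ref{moments}(2). The number $\langle\eta,\eta\rangle$ is the same for all $\eta$ that occur, so Lemma \ref{moments}(1) yields
\begin{equation}\label{limX}
\lim t^d\Theta_X(t)=C\,(-2)^m\sum_\eta b_\eta\langle\eta,\mu\rangle^m.
\end{equation}

(2) Since $\fk(1)=0$, we have $[\C[\bO]:E]=\dim E^{\fk(0)}$ by \cite{Mc}. This equals $\sum_w\sgn(w)\dim E_{w\rho_0-\rho_0}$, where $w$ runs over the Weyl group of $\fk(0)$. Antisymmetrization over this group kills polynomials of degree less than $m$, so the proof of Lemma \ref{moments}(2) applies again. By Lemma \ref{heat} and the Weyl denominator formula,
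\begin{equation}\label{limO}
\lim t^d\Theta_{\C[\bO]}(t)=C\,(-2)^m\sum_w\sgn(w)\langle w\rho_0,\rho_0\rangle^m=C\,(-2)^m\,m!\prod_{\alpha\in\Psi}\langle\alpha,\rho_0\rangle.
\end{equation}
The ratio of \eqref{limX} to \eqref{limO} is $q_N(\mu)$. By (L2), it remains to show that this ratio is the multiplicity of $X$ along $\bO$.

(3) For a $K$-module $F$, let $n_F(x)$ be the total dimension of its isotypic components with $\sqrt{c_E}\leqslant x$. By \eqref{limO} and Karamata's Tauberian theorem, $n_{\C[\bO]}(x)\sim c\,x^{2d}$ with $c>0$. We claim that
\begin{equation}\label{count}
\lim_{x\to\infty}x^{-2d}n_F(x)=c\cdot\operatorname{rank}F
\end{equation}
for every finitely generated $K$-equivariant $\C[\overline\bO]$-module $F$.

A $\C[\overline\bO]$-linear map $F\to F'$ between two such modules lies in a finite-dimensional $K$-submodule of $\Hom(F,F')$. So it changes highest weights by a bounded amount. If it is injective, then $n_F(x)\leqslant n_{F'}(x+a)$ for a constant $a$. Now $\C[\bO]$ is finitely generated and torsion-free of rank one over $\C[\overline\bO]$. If $F$ is torsion-free of rank $r$, there are injections $F\to\C[\bO]^r\to F$, and \eqref{count} follows. A general $F$ is an equivariant quotient of some $E\otimes\C[\overline\bO]$ by a torsion-free module. This proves the claim.

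For a good filtration, $\operatorname{gr}X\cong X$ as $K$-modules. The module $\operatorname{gr}X$ has a finite filtration by equivariant $\C[\overline\bO]$-modules, whose ranks add up to the multiplicity of $X$. So $n_X/n_{\C[\bO]}$ tends to this multiplicity, and hence so does $\Theta_X/\Theta_{\C[\bO]}$. \hfill$\square$

\section{Simple modules and composition factors of Verma modules}\label{charsec}

\subsection{}
For dominant $\mu$ and $N\in\cO(\fk)$ put
\[
\mathbb W_\mu(N)=\cL_\mu(N)/\cL_\mu(N)(\fm\cap\fk)_\chi.
\]
This is a Whittaker $\fk$-module with $\Wh\mathbb W_\mu(N)=\cL_\mu(N)_\dagger$. So $\mathbb W_\mu$ is exact, and it commutes with tensoring by finite-dimensional modules.

If $M\in\cO(\fg)$, then each $\ft$-weight space $M_\nu$ lies in $\cO(\fk)$. The space $\mathbb W_\mu(M)=\bigoplus_\nu\mathbb W_\mu(M_\nu)$ is a $\fg$-module, because composing a $\fk$-finite map with an element of $\fg$ gives a $\fk$-finite map.

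\begin{lemma}\label{commute}
Let $N=L_\fl(\lambda)$. Then $\mathbb W_\mu\Delta(\lambda)\cong\Delta(\mathbb W_\mu N)$ and $\mathbb W_\mu L(\lambda)\cong\sL(\mathbb W_\mu N)$.
\end{lemma}

\begin{proof}
Let $M=\bigoplus_{j\geqslant0}M^j$ be a $\fg$-module with $\theta$ acting on $M^j$ by $\lambda(\theta)-j$. The action gives $\fk$-homomorphisms
\[
U(\fu_-)_{-j}\otimes M^0\longrightarrow M^j\longrightarrow U(\fu)_j^*\otimes M^0,
\]
where subscripts denote the finite-dimensional eigenspaces of $\ad\theta$. We have $M=\Delta(M^0)$ if and only if the first map is always bijective. We have $M=\sL(M^0)$ if and only if the first map is always surjective and the second always injective. The functor $\mathbb W_\mu$ carries these maps for $M$ to those for $\mathbb W_\mu(M)$, and it is exact.
\end{proof}

\subsection{}\label{proofchar}
\noindent\textbf{The proof of Theorem \ref{mainchar}.}
Part (1) was proved in \S\ref{verma}, and $\lambda$ exists by Lemma \ref{structure}(1). Put $I=I(V)$ and $N=L_\fl(\lambda)$, and let $\mu\in\Lambda$ be regular dominant. By Lemmas \ref{simples} and \ref{structure}, $\cL_\mu(N)_\dagger$ is a nonzero module over the semisimple algebra $A_\dagger$. Hence, up to parity of the summands,
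\begin{equation}\label{split}
\mathbb W_\mu N=\bigoplus_{i=1}^k\sS(V_i),\qquad \mathbb W_\mu L(\lambda)=\bigoplus_{i=1}^k\sL(\sS(V_i)),
\end{equation}
with $k\geqslant1$ and $V_i\in Y(I)$. The second equality follows from Lemma \ref{commute}.

The group $\Gamma$ acts on $\fg$. It fixes $\ft$ and $\chi$, and it preserves $\fu$ and $\fm\cap\fk=\fk(\leqslant-2)$. So twisting by $\Gamma$ preserves $\wch$ and commutes with $\Delta$ and $\sL$. By Lemma \ref{structure}(3), $\Gamma$ is transitive on $Y(I)$. Thus all $V_i$ have dimension $\dim V$, and $\wch\mathbb W_\mu L(\lambda)=k\wch\sL(\sS(V))$.

Each $L(\lambda)_\nu$ is a quotient of some $E\otimes N$ with $\dim E<\infty$, so Proposition \ref{mult} applies to it. Together with \eqref{tilde}, this gives $q_N(\mu)=k\,2^\kappa\dim V\ne0$ and
\begin{equation}\label{wchL}
\wch\sL(\sS(V))=2^\kappa\dim V\sum_\nu\frac{q_{L(\lambda)_\nu}(\mu)}{q_N(\mu)}\,z^\nu.
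\end{equation}
By Lemma \ref{moments}(1), tensoring $L(\lambda)_\nu$ with $E$ multiplies its polynomial $q$ by $\dim E$. Apply this to the $\ft$-weight spaces of the exterior powers of $(\fu_-)_\ev$. It shows that dividing the sum in \eqref{wchL} by $\ch S((\fu_-)_\ev)$ gives $\sum_\nu z^\nu p_{\lambda,\nu}(\mu)/p_{\lambda,\bar\lambda}(\mu)$.

Now \eqref{chK} gives \eqref{formula}, with the polynomials evaluated at $\mu$. The left side does not depend on $\mu$, and the allowed $\mu$ are Zariski dense. So the ratios $p_{\lambda,\nu}/p_{\lambda,\bar\lambda}$ are constants. \hfill$\square$

\subsection{}\label{proofverma}
\noindent\textbf{The proof of Theorem \ref{mainverma}.}
Keep the notation above. Apply the exact functor $\cK\mathbb W_\mu$ to a composition series of $\Delta(\lambda)$. By Lemma \ref{commute} we obtain a finite filtration of $\bigoplus_iM_e(V_i)$.

For a composition factor $L(\xi)$, the variety of $\Ann_UL_\fl(\xi)$ lies in $\overline\bO$. If $I'=\Ann L_\fl(\xi)$ is not admissible, then $\mathbb W_\mu L(\xi)=0$. Otherwise \eqref{split} shows that $\cK\mathbb W_\mu L(\xi)$ is a finite direct sum of modules $L_e(V')$ with $V'\in Y(I')$. The dimensions of these $V'$ add up to $2^{-\kappa}q_{L_\fl(\xi)}(\mu)$. Hence
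\[
\sum_{i=1}^k\sum_{V'\in Y(I')}[M_e(V_i):L_e(V')]\dim V'=2^{-\kappa}\sum_{\xi:\ \Ann L_\fl(\xi)=I'}[\Delta(\lambda):L(\xi)]\,q_{L_\fl(\xi)}(\mu).
\]
Twisting by $\Gamma$ shows that $M_e(V)$ has finite length, and that $V_i$ may be replaced by $V$ on the left. Dividing by $k\dim V=2^{-\kappa}q_N(\mu)$ and varying $\mu$ gives the formula.

Finally, by the PBW theorem an object of $\cO(e)$ is generated by a finite-dimensional $\cW_{\geqslant0}$-submodule. A composition series of that submodule gives a finite filtration by quotients of Verma modules. So the object has finite length. \hfill$\square$

\section{The dimension of the highest weight space}\label{dimsec}

In this section $I=\Ann L_\fl(\lambda)$ is admissible and $A=R/I$. By Lemma \ref{structure}(3) and \eqref{tilde},
\begin{equation}\label{wedder}
\dim A_\dagger=\frac n\epsilon\,(2^\kappa\dim V)^2.
\end{equation}
We compute first $\dim A_\dagger$ and then $n$.

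\subsection{}
The first step is a reciprocity law.

\begin{prop}\label{recip}
Let $X$ be a faithful simple Harish-Chandra $(A,U)$-bimodule. Then
\[
[A:X]=\sum_P[X:X_P],
\]
where $P$ runs over the primitive ideals of $U$ with variety $\overline\bO$. The multiplicity on the left is for $(A,U)$-bimodules, and those on the right are for $U$-bimodules. Consequently $\dim A_\dagger=\cE(I)$.
\end{prop}

\begin{proof}
We ignore gradings. Put $B=A_\dagger$, and let $B'\subset B$ be the image of $\cW_\fk$. By Lemma \ref{structure}, applied also with $U$ in place of $R$, we must prove that
\begin{equation}\label{recipdag}
[B:X_\dagger]=\sum_P[X_\dagger:(U/P)_\dagger]
\end{equation}
in the categories of $\Gamma$-equivariant bimodules.

The right annihilator of the simple object $X_\dagger$ is a maximal $\Gamma$-stable ideal. If $(U/P)_\dagger$ occurs in $X_\dagger$, this ideal equals $P_\dagger$, and the left action shows that $(U/P)_\dagger$ is a quotient of $B'$. So both sides of \eqref{recipdag} vanish unless the right action on $X_\dagger$ factors through $B'$. Assume that it does.

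Since $\Gamma$ is finite, the radical of $B'$ has a $\Gamma$-stable semisimple complement $S$, by \cite{Ta}. The radical of $B'$ kills all simple equivariant bimodules on any side where $B'$ is the acting algebra. So we may replace $B'$ by $S$ when computing the multiplicities, and both categories then become semisimple. By (L3), $S$ is the direct sum of those $(U/P)_\dagger$ that are quotients of $B'$. The two sides of \eqref{recipdag} are thus
\[
\dim\Hom_{B\text{-}S}(B,X_\dagger)^\Gamma\qquad\text{and}\qquad\dim\Hom_{S\text{-}S}(S,X_\dagger)^\Gamma.
\]
Evaluation at $1$ identifies each space with $\{x\in X_\dagger^\Gamma\mid ax=xa\text{ for all }a\in S\}$. This proves \eqref{recipdag}.

It follows that $\dim A_\dagger=\sum_P\sum_X[X:X_P]\dim X_\dagger$. In a nonzero term, $P\supset I\cap U$ and $X$ has the right central character of $P$. By Lemma \ref{simples}, $X=\cL_{\mu_P}(L)$ for a unique simple $L$ with annihilator $I$, and $[X:X_P]=[L|_\fk:L_P]$. Since $L$ contains $L_P$ as a subquotient, $L\in\cC(I)$. Finally $\dim X_\dagger=q_L(\mu_P)$ by Proposition \ref{mult}.
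\end{proof}

\subsection{}
Let $\sK$ be the rational Grothendieck group of finite-dimensional $\cW_\fk$-modules. The next argument is modelled on Gorelik's twisted adjoint action \cite{Go}.

\begin{lemma}\label{indep}
The classes $[\widetilde V]\in\sK$, for $V\in Y(I)$, are linearly independent. In particular, $n$ divides $|\Gamma/Z(K)|$.
\end{lemma}

\begin{proof}
By (L1), $R_\dagger$ has a filtration, bounded below, with supercommutative associated graded algebra $\operatorname{gr}\cW_\fk\otimes\bigwedge\fl_\od$. The even part of this algebra is spanned by $\operatorname{gr}\cW_\fk$ and by products $xy=\frac12(xy-yx)$ of odd elements. By induction on the filtration, $(R_\dagger)_\ev$ is spanned by $\cW_\fk$ and ordinary commutators.

The ordinary trace of a graded module vanishes on commutators and on odd elements. So it is determined by its restriction to $\cW_\fk$. The traces of the $\widetilde V$ on $R_\dagger$ are linearly independent, which proves the first assertion. The centre $Z(K)$ acts trivially on $\cW_\fk$, hence on the transitive $\Gamma$-set $Y(I)$.
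\end{proof}

\subsection{}
Fix a regular dominant $\mu\in\Lambda$, and identify modules with bimodules by $\cL_\mu$. Right wall-crossing functors commute with the left action of $R$. So the span of the simple modules killed by a given ideal is stable under $W_\Lambda$, which justifies the definition of $C_I$ in \S\ref{data}.

In the same way, let $P\subset U$ be primitive with variety $\overline\bO$, and let $\Lambda'\subset\Lambda$ be a coset of $\Z\Phi_\fk$. The modules $L_\fk(\eta)$ with $\eta\in\Lambda'$ and annihilator $P$ form a basis of a $W_\Lambda$-module $C_{P,\Lambda'}$. It is zero or the left cell representation attached to $P$.

Let $\sK_\mu$ be the rational Grothendieck group of finite-dimensional right $\cW_\fk$-modules with generalized central character that of $M_\fk(\mu)$. Wall-crossing functors make it a $W_\Lambda$-module. We use the following theorem, due to Losev--Ostrik \cite[Theorem 1.1, \S7]{LO} for integral central characters and to Bezrukavnikov--Losev \cite[Theorem 5.2, Corollary 5.3]{BL1} in general. (Duality exchanges right and left modules, and translation reduces singular central characters to regular ones.)

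\begin{itemize}
\item[(S)] The $W_\Lambda$-module $\sK_\mu$ embeds in $\Spr$. If $C_{P,\Lambda'}\ne0$, the number of simple $(U/P)_\dagger$-modules is $\dim\Hom_{W_\Lambda}(C_{P,\Lambda'},\Spr)$.
\end{itemize}

For a bimodule $X$ as above with variety in $\overline\bO$, we have a class $[X_\dagger]\in\sK\otimes\sK_\mu$. For $\beta\in\sK^*$ put $\phi_\beta(X)=(\beta\otimes1)[X_\dagger]$. By (L1), $\phi_\beta$ commutes with right projective functors, and so with $W_\Lambda$.

\begin{lemma}\label{cells}
\begin{itemize}
\item[(1)] The maps $\phi_\beta:C_I\to\sK_\mu$ form a space of dimension $n$.
\item[(2)] Every $W_\Lambda$-homomorphism $C_{P,\Lambda'}\to\sK_\mu$ is some $\phi_\beta$, with $\beta$ supported on the simple $(U/P)_\dagger$-modules.
\item[(3)] We have $\dim\Hom_{W_\Lambda}(C_I,\sK_\mu)=s(I)$.
\item[(4)] Restriction to $\fk$ embeds $C_I$ in $\bigoplus_{P,\Lambda'}C_{P,\Lambda'}$.
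\end{itemize}
\end{lemma}

\begin{proof}
(1) On $C_I$ the map $\phi_\beta$ depends only on the $n$ numbers $\beta[\widetilde V]$, and these are arbitrary by Lemma \ref{indep}. Suppose that $\phi_\beta$ vanishes on $C_I$. We have $[A_\dagger]=\epsilon^{-1}\sum_V[\widetilde V]\otimes[\widetilde V^*]$. Apply to $A$ the right translation from a dominant $\mu'\in\Lambda$ to $\mu$. We find that all these translations kill $\sum_V\beta[\widetilde V]\cdot[\widetilde V^*]$. Translation from $\mu'$ to $\mu$ and back multiplies the component at $\mu'$ by a positive integer. Hence the sum is zero, and all $\beta[\widetilde V]$ vanish by Lemma \ref{indep}.

(2) We may assume $C_{P,\Lambda'}\ne0$. Apply the argument of (1) to $U/P$, with $\mu'\in\Lambda'$. It shows that the dimension of the space of maps $\phi_\beta$ on $C_{P,\Lambda'}$ is the number of simple $(U/P)_\dagger$-modules. By (S), this space is all of $\Hom_{W_\Lambda}(C_{P,\Lambda'},\sK_\mu)$. We also see that each irreducible constituent of $C_{P,\Lambda'}$ has the same multiplicity in $\sK_\mu$ as in $\Spr$.

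(3) Let $X$ be a basis element of $C_I$. Its right annihilator $P$ is primitive with variety $\overline\bO$. The algebra $(U/P)_\dagger$ is semisimple. So by (L1) and Lemma \ref{structure}, $[Z]\mapsto[X\otimes_UZ]$ is a well-defined $W_\Lambda$-homomorphism $C_{P,\,\mu+\Z\Phi_\fk}\to C_I$. It sends $[U/P]$ to $[X]$. Thus every irreducible constituent of $C_I$ occurs in some $C_{P,\Lambda'}$, and (3) follows from the last sentence of the proof of (2).

(4) The characters of the $L_\fl(\xi)$ are linearly independent. So the simple modules killed by $I$, with $\xi\in\lambda+\Z\Phi_\fl$, form a basis of a $W_\Lambda$-submodule of the rational Grothendieck group of $\cO(\fk)$. Lift $C_I$ to a submodule $C'$ of it. The simple $\fk$-modules of Gelfand--Kirillov dimension less than $d$ span a module filtered by left cell representations. These belong to two-sided cells other than those of the $C_{P,\Lambda'}$, since the dimension is constant on two-sided cells. Each irreducible representation belongs to only one two-sided cell. By the proof of (3), this span meets $C'$ trivially.
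\end{proof}

\subsection{}\label{proofdim}
\noindent\textbf{The proof of Theorem \ref{maindim}.}
Formula \eqref{dimformula} follows from \eqref{wedder} and Proposition \ref{recip}. If $e$ is principal in $\fk$, then $\Gamma=Z(K)$, and Lemma \ref{indep} gives (1).

By Lemma \ref{cells}(4), every $W_\Lambda$-homomorphism $C_I\to\sK_\mu$ extends to $\bigoplus C_{P,\Lambda'}$. If $\widehat W=W_\Lambda$, then distinct cosets $\Lambda'$ are not conjugate under $W$. So each $P$ occurs for at most one $\Lambda'$, and by Lemma \ref{cells}(2) the extension is a single $\phi_\beta$. Parts (1) and (3) of that lemma now give $s(I)=n$, which is (2).

In the remaining cases $e$ is not principal in $\fk$, and $\fl_\od\ne0$. The first condition excludes type $A$, and the second excludes $\mathfrak{osp}(2|2k)$. So $\fg_\od$ is irreducible over $\fg_\ev$, and any two odd roots differ by a sum of even roots. Since $\fl_\ev$ is a Levi subalgebra, the odd roots of $\fl$ lie in one coset of $\Z\Phi_\fk$. They are closed under negation, and $\widehat W\ne W_\Lambda$. Hence $\Lambda$ consists of exactly two cosets, and these give the parity decomposition of each member of $\cC(I)$.

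By Lemma \ref{cells}(2), every $W_\Lambda$-homomorphism $C_I\to\sK_\mu$ therefore has the form
\[
X\mapsto\phi_\beta(X)+\big(\phi_{\beta'}(X_\ev)-\phi_{\beta'}(X_\od)\big).
\]
The term in parentheses depends only on the $n$ numbers $\beta'([\widetilde V_\ev]-[\widetilde V_\od])$, which vanish in type $Q$. So $s(I)=n$ in type $Q$, and $n\leqslant s(I)\leqslant2n$ in type $M$. In both cases $r=2n/\epsilon$ satisfies $s(I)\leqslant r\leqslant2s(I)$, and $2\cE(I)/r$ is a square by \eqref{dimformula}.

The simple factors of $\fk$ are classical, apart from at most one of type $G_2$. So $\Gamma/Z(K)$ is a $2$-group, possibly multiplied by $S_3$. By Lemma \ref{indep}, $r$ has the form $2^a$ or $3\cdot2^a$. The ratio of two numbers satisfying all these conditions is a power of $4$ between $\frac12$ and $2$. So the two numbers are equal, which proves (3). \hfill$\square$

\begin{rem}\label{effective}
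The set $\cC(I)$ can be read off from characters, by an argument of Vogan \cite{Vo}. Namely, it consists of the simple modules with admissible annihilator that occur in $w[L_\fl(\lambda)]$ for some $w\in\widehat W$.

Indeed, by \S\ref{BG} all modules that occur are killed by $I$, and an admissible ideal containing $I$ equals $I$. Conversely, let $X=\cL_\mu(L_\fl(\lambda))$, and let $E\subset X$ be a finite-dimensional $K$-submodule generating $X$ on the right. Left multiplication embeds $A$ in $X\otimes E^*$. Every basis element of $C_I$ is a quotient of some $A\otimes E'$, so it occurs in $X\otimes E^*\otimes E'$. Now apply \S\ref{BG} again. Admissibility and the numbers $[L|_\fk:L_P]$ are found from characters by Kazhdan--Lusztig theory for $\fk$.
\end{rem}

\subsection{}
We close with two examples.

\begin{example}
Let $e$ be minimal and $\dim\fg(-1)_\od$ odd, which is the main case in \cite{ZS}. Then $\fl=\ft\oplus\mathfrak{osp}(1|2)$, $m=\kappa=0$ and $n=1$. Identify $\fa^*$ with $\C$ so that $\Phi_\fk=\{\pm2\}$. An infinite-dimensional $L_\fl(\lambda)$ has class $[M_\fk(\eta)]+[M_\fk(\eta-1)]$, so $q=2$. We find $\cE(I)=2$ if $\eta=\frac12$, and $\cE(I)=4$ otherwise. Thus $\dim V=2$ in all cases, and $V$ is of type $Q$ exactly when $\eta=\frac12$. Formula \eqref{formula} becomes
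\[
\ch L_e(V)=\frac{\ch S(\fu_-^e)}{\ch\bigwedge(\fu_-)_\od}\sum_{\nu,\eta'}b_\lambda(\nu,\eta')\,z^\nu.
\]
The modules $V$ of type $Q$ are those listed in \cite[Theorem 4.6]{ZS}. The modules of type $M$ should be added to that list. They are the two-dimensional modules on which the odd generator $\Theta'_E$ of \cite[Proposition 4.3]{ZS} is invertible.
\end{example}

\begin{example}
Let $\fg=\mathfrak{osp}(1|6)$, and let $e\in\mathfrak{sp}(6)$ have Jordan type $(4,2)$. Then $\fl=\fg$, $m=1$ and $\kappa=2$. In the standard orthonormal coordinates the denominator of \eqref{defq} is $1$. Let $\lambda$ plus the Weyl vector of $\fg$ be $(x_1,x_2,j+\frac12)$, with $x_1,x_2$ generic and $j\in\Z_{\geqslant0}$. Then $\widehat W=W_\Lambda=\{1,\sigma\}$, where $\sigma$ changes the sign of the last coordinate, and $\cC(I)=\{L(\lambda)\}$.

The class of $L(\lambda)$ is the sum of $[M_\fk(\eta)]-[M_\fk(\sigma\eta)]$ over the eight weights $\eta=(x_1\pm\frac12,x_2\pm\frac12,\eta_3)$ with $\eta_3\in\{j,j+1\}$. Hence $q_{L(\lambda)}(\mu)=8(2j+1)\mu_3$ and $\cE(I)=32(2j+1)^2$. The module $C_I$ is the sign representation. The Springer fibre is a Dynkin curve with two lines of long root type, so $s(I)=2$. Therefore exactly two simple $U(\fg,e)$-modules lie over $I$, up to parity. Both are of type $M$ and have dimension $2j+1$.
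\end{example}

\begin{thebibliography}{CMW}

\bibitem[Bao]{Bao} H. Bao, \emph{Kazhdan--Lusztig theory of super type D and quantum symmetric pairs}, Represent. Theory 21 (2017).

\bibitem[BW]{BW} H. Bao and W. Wang, \emph{A new approach to Kazhdan--Lusztig theory of type B via quantum symmetric pairs}, Ast\'erisque 402 (2018).

\bibitem[BV]{BV} D. Barbasch and D. Vogan, \emph{The local structure of characters}, J. Funct. Anal. 37 (1980).

\bibitem[BG]{BG} J. Bernstein and S. Gelfand, \emph{Tensor products of finite and infinite dimensional representations of semisimple Lie algebras}, Compositio Math. 41 (1980).

\bibitem[BL1]{BL1} R. Bezrukavnikov and I. Losev, \emph{On dimension growth of modular irreducible representations of semisimple Lie algebras}, in: Lie groups, geometry, and representation theory, Progr. Math. 326 (2018).

\bibitem[BL2]{BL2} R. Bezrukavnikov and I. Losev, \emph{Dimensions of modular irreducible representations of semisimple Lie algebras}, J. Amer. Math. Soc. 36 (2023).

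\bibitem[BGK]{BGK} J. Brundan, S. Goodwin and A. Kleshchev, \emph{Highest weight theory for finite $W$-algebras}, Int. Math. Res. Not. (2008).

\bibitem[BK]{BK} J. Brundan and A. Kleshchev, \emph{Representations of shifted Yangians and finite $W$-algebras}, Mem. Amer. Math. Soc. 196 (2008).

\bibitem[CC]{CC} C.-W. Chen and S.-J. Cheng, \emph{Whittaker categories of quasi-reductive Lie superalgebras and quantum symmetric pairs}, Forum Math. Sigma 12 (2024).

\bibitem[CLW]{CLW} S.-J. Cheng, N. Lam and W. Wang, \emph{The Brundan--Kazhdan--Lusztig conjecture for general linear Lie superalgebras}, Duke Math. J. 164 (2015).

\bibitem[CMW]{CMW} S.-J. Cheng, V. Mazorchuk and W. Wang, \emph{Equivalence of blocks for the general linear Lie superalgebra}, Lett. Math. Phys. 103 (2013).

\bibitem[CW]{CW} S.-J. Cheng and W. Wang, \emph{Simple character formulas for finite $W$-superalgebras of type $A$}, arXiv:2603.01373.

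\bibitem[Gi]{Gi} V. Ginzburg, \emph{Harish-Chandra bimodules for quantized Slodowy slices}, Represent. Theory 13 (2009).

\bibitem[Go]{Go} M. Gorelik, \emph{On the ghost centre of Lie superalgebras}, Ann. Inst. Fourier 50 (2000).

\bibitem[Ja]{Ja} J. C. Jantzen, \emph{Einh\"ullende Algebren halbeinfacher Lie-Algebren}, Springer, 1983.

\bibitem[Jo]{Jo} A. Joseph, \emph{Goldie rank in the enveloping algebra of a semisimple Lie algebra I, II}, J. Algebra 65 (1980).

\bibitem[Lo1]{Lo1} I. Losev, \emph{Finite-dimensional representations of $W$-algebras}, Duke Math. J. 159 (2011).

\bibitem[Lo2]{Lo2} I. Losev, \emph{On the structure of the category $\cO$ for $W$-algebras}, S\'emin. Congr. 24, Soc. Math. France (2012).

\bibitem[Lo3]{Lo3} I. Losev, \emph{Dimensions of irreducible modules over $W$-algebras and Goldie ranks}, Invent. Math. 200 (2015).

\bibitem[LO]{LO} I. Losev and V. Ostrik, \emph{Classification of finite-dimensional irreducible modules over $W$-algebras}, Compos. Math. 150 (2014).

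\bibitem[LP]{LP} K. Lu and Y.-N. Peng, \emph{Representations of shifted super Yangians and finite $W$-superalgebras of type A}, arXiv:2603.07541.

\bibitem[MaS]{MaS} V. Mazorchuk and C. Stroppel, \emph{Categorification of (induced) cell modules and the rough structure of generalised Verma modules}, Adv. Math. 219 (2008).

\bibitem[Mc]{Mc} W. McGovern, \emph{Rings of regular functions on nilpotent orbits and their covers}, Invent. Math. 97 (1989).

\bibitem[MiS]{MiS} D. Mili\v ci\'c and W. Soergel, \emph{The composition series of modules induced from Whittaker modules}, Comment. Math. Helv. 72 (1997).

\bibitem[Mu]{Mu} I. Musson, \emph{A classification of primitive ideals in the enveloping algebra of a classical simple Lie superalgebra}, Adv. Math. 91 (1992).

\bibitem[SX]{SX} B. Shu and H. Xiao, \emph{Super formal Darboux--Weinstein theorem and finite $W$-superalgebras}, J. Algebra 550 (2020).

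\bibitem[Ta]{Ta} E. Taft, \emph{Invariant Wedderburn factors}, Illinois J. Math. 1 (1957).

\bibitem[Vo]{Vo} D. Vogan, \emph{Ordering of the primitive spectrum of a semisimple Lie algebra}, Math. Ann. 248 (1980).

\bibitem[X1]{X1} H. Xiao, \emph{On the Premet conjecture for finite $W$-superalgebras}, arXiv:2002.10604.

\bibitem[X2]{X2} H. Xiao, \emph{On finite dimensional representations of finite $W$-superalgebras}, arXiv:2101.07345.

\bibitem[ZS1]{ZS0} Y. Zeng and B. Shu, \emph{Finite $W$-superalgebras for basic Lie superalgebras}, J. Algebra 438 (2015).

\bibitem[ZS2]{ZS} Y. Zeng and B. Shu, \emph{Highest weight theory for minimal finite $W$-superalgebras and related Whittaker categories}, arXiv:2209.00921.

\end{thebibliography}
\end{document}
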